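\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

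\begin{document}

\title{Quantum query complexity of linear isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the quantum query complexity of testing whether two unknown Boolean functions on $\dF_2^n$ are equal up to an invertible linear, or affine, change of variables. We prove that $\Omega(n^2)$ queries are necessary, which matches the tester of Harrow, Lin and Montanaro. The bound holds for adaptive algorithms with two-sided error and extends to every finite field. We deduce that testing Clifford equivalence of two unitaries, or of two states, on $n$ qubits takes $\Theta(n^2)$ queries. The proof rests on a cumulant expansion of the acceptance probability over the lattice of subspaces.
\end{abstract}

\section{Introduction}

Deciding whether two large objects are the same up to a symmetry is a basic problem of property testing. It has been studied for graphs \cite{FM}, for Boolean functions \cite{ABCGM} and for general permutation groups \cite{BC}. For functions on a finite vector space, the natural symmetries are the linear and affine changes of variables, we refer to \cite{GWX,WY,DGKPR}. Quantum algorithms are very efficient for these problems, see \cite{CFMW} and the survey \cite{MW}. In particular, Harrow, Lin and Montanaro \cite{HLM} showed that linear isomorphism of two unknown functions on $\dF_2^n$ can be tested with $O(n^2)$ quantum queries, whereas $\Omega(2^{n/2})$ classical queries are necessary. Our purpose is to show that their quantum bound is optimal. We establish the following results.

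\begin{enumerate}[-]
\item We prove that $o(n^2)$ quantum queries cannot distinguish a random pair of linearly isomorphic functions from a pair of independent functions.

\item We obtain the quantum query complexity of isomorphism testing, up to a constant factor, for the linear, affine, symplectic and split orthogonal groups over any finite field.

\item We obtain the query complexity of testing Clifford equivalence of unitaries and of states.
\end{enumerate}

We first describe the problem and what was known about it. We then state the theorems and outline their proof.

\subsection{Isomorphism testing}

\paragraph{Testers. } Let $\Gamma$ be a group of permutations of a finite set $D$. Two functions $f,g : D \to \{\pm 1\}$ are {\em $\Gamma$-isomorphic} if $g = f \circ \sigma$ for some $\sigma \in \Gamma$. They are {\em $\veps$-far} from isomorphic if, for every $\sigma \in \Gamma$, the functions $g$ and $f\circ \sigma$ differ on at least $\veps |D|$ points. An {\em $\veps$-tester} accepts with probability at least $2/3$ in the first case and at most $1/3$ in the second. Both functions are unknown to the tester.

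\paragraph{Quantum queries. } A query is the unitary which multiplies a basis vector by $f(x)$, by $g(x)$ or by $1$, where the choice of function and the point $x$ are read from the basis vector. This is equivalent to the usual bit-flip oracle. An algorithm alternates $q$ queries with fixed unitaries on a finite-dimensional space and then performs a measurement. We denote by $Q_\veps(\Gamma)$ the least number of queries of a quantum $\veps$-tester. All logarithms are in base $2$.

\paragraph{Earlier bounds. } By \cite[Theorem 2]{HLM}, there is an absolute constant $C$ such that, for every non-trivial $\Gamma$,
\begin{equation}\label{eq:HLM}
Q_\veps(\Gamma) \leq C \veps^{-1} \log |\Gamma| .
\end{equation}
It is observed in \cite{HLM} that the logarithmic dependence cannot be improved for all sets of permutations, because of the $\Omega(n)$ lower bound of Koiran, Nesme and Portier \cite{KNP} for Simon's problem. In that example the permutations are translations of $\dF_2^n$, and there are no more permutations than points.

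The linear group has $2^{\Theta(n^2)}$ elements and acts on $2^n$ points. A query acts on about $n$ qubits, so that counting information only suggests a lower bound of order $n$. Grigorescu, Wimmer and Xie \cite{GWX} proved a classical $\Omega(n^2)$ lower bound, valid even when one function is known, by a reduction from communication complexity. Such reductions lose a factor $n$ for quantum queries, for the same reason. There are also lower bounds for isomorphism problems which concern algorithms that only receive copies of a prescribed state, see \cite{CW,HMRRS}. They do not cover an algorithm which chooses its queries adaptively and may undo them. To our knowledge, no quantum lower bound growing faster than $n$ was known for linear or affine isomorphism.

\subsection{Optimal lower bounds}

Throughout the paper, $\dF$ is a field with $p$ elements, where $p$ is any prime power, and
$$
V = \dF^n, \qquad X = V \setminus \{0\}, \qquad N = p^n .
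$$

\paragraph{Random functions. } Let $f$ be uniform among the functions $V \to \{\pm 1\}$ with $f(0) = 1$. We fix this value because linear maps fix the origin. We compare two laws for the pair $(f,g)$. Under $\dP_0$, the function $g$ is an independent copy of $f$. Under $\dP_1$, we set $g = f \circ \pi^{-1}$, where $\pi$ is uniform on $\GL(V)$ and independent of $f$.

\begin{theorem}\label{th:main}
There is an absolute constant $n_0$ such that, for all $n \geq n_0$ and all $p$, every quantum algorithm with $q \leq (n^2 \log p)/600$ queries satisfies
$$
\left| \dP_1(\mathrm{accept}) - \dP_0(\mathrm{accept}) \right| \leq p^{-n/2}.
$$
\end{theorem}

We have not tried to optimize the constants.

\paragraph{Classical groups. } Two independent functions are far from isomorphic with high probability. Theorem \ref{th:main} thus shows that \eqref{eq:HLM} has the right order for fixed $\veps$.

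\begin{theorem}\label{th:groups}
Fix $0 < \veps < 1/2$. Let $\Gamma$ be $\GL_n(\dF)$ or $\mathrm{AGL}_n(\dF)$ acting on $\dF^n$, or else $\mathrm{Sp}_{2n}(\dF)$ or $\mathrm{O}^+_{2n}(\dF)$ acting on $\dF^{2n}$. For all $n \geq n_0(\veps)$ and all $p$,
$$
\frac{n^2 \log p}{600} \leq Q_\veps(\Gamma) \leq \frac{4C n^2 \log p}{\veps}.
$$
In particular, testing linear or affine isomorphism of two Boolean functions of $n$ bits has quantum query complexity $\Theta(n^2)$.
\end{theorem}

\paragraph{Clifford equivalence. } For unit vectors $u,v$ and unitaries $\mathsf U,\mathsf V$ on $n$ qubits, we use the distances
$$
d(u,v) = \sqrt{1 - |\langle u,v\rangle|^2} \qquad \text{and} \qquad d(\mathsf U,\mathsf V) = \sqrt{1 - |2^{-n}\Tr (\mathsf U^* \mathsf V)|^2}.
$$
A Clifford unitary $\mathsf C$ acts by $u \mapsto \mathsf Cu$ and by $\mathsf U \mapsto \mathsf C \mathsf U \mathsf C^*$. An $\veps$-tester must decide whether some $\mathsf C$ brings the first input to distance $0$ from the second, or every $\mathsf C$ leaves it at distance at least $\veps$. For unitaries, this is an instance of a problem introduced in \cite{HLM}. For the computational complexity of isomorphism problems for states, see \cite{GJMM}.

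\begin{theorem}\label{th:clifford}
Fix $0 < \veps < 1$. Testing Clifford equivalence of two unknown unitaries on $n$ qubits has query complexity $\Theta(n^2)$. The same holds for two pure states given by unitaries which prepare them. The lower bounds hold even if inverse and controlled queries are allowed.
\end{theorem}

\paragraph{Outline of the proof. } The acceptance probability is a polynomial of degree at most $2q$ in the values of $f$ and $g$ \cite{BBCMW}. The difference in Theorem \ref{th:main} is the expected sum of its coefficients on the monomials $\prod_{x \in A} f(x) g(\pi x)$, $A \neq \emptyset$. We sort these monomials by the dimension $j$ of the span of $A$.

The part of dimension $j$ is extracted by Moebius inversion on the lattice of subspaces, as cumulants are extracted from moments. In a sequence of vectors spanning a space of dimension $j$, there are at most $2j$ times at which the span of the past grows or the span of the future shrinks. We show that all other times can be summed back into unitary queries. This bounds the part of dimension $j$ by $(O(q^4) p^{5j-n})^j$, which is small up to $j = n/40$. For the remaining monomials, we look at the times when the dimension crosses this threshold. The squared norm of a crossing term again involves only moderate dimensions, and the first bound applies to it. The result is $2^{O(q)} p^{-\Omega(n^2)}$, which explains the range of $q$.

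Several ingredients come from earlier work. The description of query algorithms by completely bounded forms is due to Arunachalam, Bri\"et and Palazuelos \cite{ABP}, and our multipliers are multidimensional Schur multipliers \cite{JTT}. Keeping track of the set of queried points in the Fourier basis is Zhandry's recording method \cite{Z19}, and our telescoping over time is a hybrid argument in the spirit of \cite{BBBV}. The intersection of the past and future spans is the state space of the minimal trellis of a linear code \cite{FT}. Moebius inversion on lattices goes back to Rota \cite{Rota}.

Our results concern fixed $\veps$. They do not cover permutations of the variables or graph isomorphism, which are also considered in \cite{HLM}. For these actions one more point may determine very little more of the permutation, while here each new dimension gains a factor of order $p^{-n}$.

\subsection{Organisation of the paper}

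Section \ref{sec:forms} sets up query forms and multipliers. In Section \ref{sec:cumul}, we bound the multipliers given by Moebius inversion on subspaces. Section \ref{sec:indep} contains the expansion of the acceptance probability and the proofs of the three theorems.

\section{Query forms and multipliers}\label{sec:forms}

\subsection{Query forms}

All Hilbert spaces are finite-dimensional, and a contraction is an operator of norm at most $1$. Let $I$ be a finite set of variables and $I_* = I \sqcup \{*\}$. We extend $h \in \{\pm1\}^I$ by $h(*) = 1$. For $A \subset I$, we set $h^A = \prod_{i \in A} h(i)$. A function $\psi$ from $\{\pm 1\}^I$ to a Hilbert space has a unique expansion
$$
\psi(h) = \sum_{A \subset I} \widehat \psi(A) h^A .
$$

A {\em query} is an operator $O_h = \sum_{z \in I_*} h(z) \Pi_z$, where the $\Pi_z$ are orthogonal projections, possibly zero, with sum the identity. A {\em step} is an operator-valued function $W(h) = J O_h J'$, where $J$ and $J'$ are contractions, possibly between different spaces. We write $W[z] = J \Pi_z J'$, so that $W(h) = \sum_z h(z) W[z]$.

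A constant contraction is a step, by taking $\Pi_* = 1$. The adjoint of a step is a step. So is the average of two steps $J_k O_{k,h} J_k'$, $k=1,2$: we use the query $O_{1,h} \oplus O_{2,h}$, the row $(J_1,J_2)/\sqrt 2$ and the corresponding column.

\begin{definition}[Query forms]
For $T \geq 1$, $\cQ_T(I)$ is the set of vector-valued functions
$$
\psi(h) = W_T(h) \cdots W_1(h),
$$
where the $W_t$ are steps and $W_1(h)$ has domain $\dC$.
\end{definition}

We have $\|\psi(h)\| \leq 1$ and $\cQ_T(I) \subset \cQ_{T+1}(I)$. If $\psi \in \cQ_T(I)$, then by taking adjoints,
\begin{equation}\label{eq:double}
h \mapsto \|\psi(h)\|^2 \ \text{ is in } \cQ_{2T}(I), \qquad (h,h') \mapsto \langle \psi(h),\psi(h')\rangle \ \text{ is in } \cQ_{2T}(I \sqcup I).
\end{equation}
The accepting part of the final state of a $q$-query algorithm is in $\cQ_q(I)$. Its acceptance probability is therefore in $\cQ_{2q}(I)$.

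For $z = (z_1,\ldots,z_T) \in I_*^T$, let $\odd(z)$ be the set of elements of $I$ which occur an odd number of times in $z$. Since $\prod_t h(z_t) = h^{\odd(z)}$, we have
\begin{equation}\label{eq:paths}
\widehat \psi(A) = \sum_{z : \, \odd(z) = A} W_T[z_T] \cdots W_1[z_1].
\end{equation}

\subsection{Multipliers}

\begin{definition}[Cost]
A kernel $K : I_*^T \to \dC$ {\em has cost} $\Lambda \geq 0$ if
$$
K(z) = \Lambda\, M_T(z_T) \cdots M_1(z_1)
$$
for some contractions $M_t(\zeta) : H_{t-1} \to H_t$, $\zeta \in I_*$, between Hilbert spaces with $H_0 = H_T = \dC$. A function $m$ on the subsets of $I$ {\em has $T$-cost} $\Lambda$ if the kernel $z \mapsto m(\odd(z))$ has cost $\Lambda$.
\end{definition}

A kernel of cost $\Lambda$ also has any larger cost. We write $m \cdot \psi$ for the function with Fourier coefficients $m(A) \widehat \psi(A)$.

\begin{lemma}\label{le:mult}
\begin{enumerate}[(i)]
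\item If $K_1$ and $K_2$ have costs $\Lambda_1$ and $\Lambda_2$, then $K_1K_2$ has cost $\Lambda_1\Lambda_2$, and $\lambda_1K_1 + \lambda_2K_2$ has cost $|\lambda_1|\Lambda_1 + |\lambda_2|\Lambda_2$.
\item If $m$ has $T$-cost $\Lambda$ and $\psi \in \cQ_T(I)$, then $m \cdot \psi \in \Lambda \cQ_T(I)$. In particular $\| \sum_A m(A) \widehat\psi(A)\| \leq \Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the product, take the tensor product of the two factorizations. A phase may be absorbed in $M_1$, so for the linear combination it suffices to treat a convex combination of two kernels of cost $1$. Take the direct sum of the factorizations and multiply it at both ends by the unit vector $(\sqrt{\lambda_1},\sqrt{\lambda_2})$. This proves (i).

For (ii), the operator $\sum_\zeta \Pi_\zeta \otimes M_t(\zeta)$ is a contraction. Hence, if $W_t(h) = J O_h J'$, then
$$
\sum_\zeta h(\zeta) W_t[\zeta] \otimes M_t(\zeta) = (J \otimes 1)(O_h \otimes 1)\Big(\sum_\zeta \Pi_\zeta \otimes M_t(\zeta)\Big)(J' \otimes 1)
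$$
is a step. By \eqref{eq:paths}, $m \cdot \psi$ is $\Lambda$ times the product of these steps. The last claim follows by evaluating at $h \equiv 1$.
\end{proof}

\subsection{Derivatives of a form}

Consider the Hilbert space $(\dC^2)^{\otimes I}$, with its orthonormal basis $\ket{E}$, $E \subset I$. We collect all discrete derivatives of $\psi$ in a single function $\nabla \psi$ on $\{\pm 1\}^I$, defined by
\begin{equation}\label{eq:nabla}
\widehat{\nabla \psi}(A) = \sum_{E \subset I \setminus A} \widehat \psi(E \cup A) \otimes \ket{E}.
\end{equation}

\begin{lemma}\label{le:nabla}
If $\psi \in \cQ_T(I)$, then $\nabla \psi \in 2^T \cQ_T(I)$.
\end{lemma}

\begin{proof}
Let $S_h$ be the tensor product over $i \in I$ of the maps $\ket 0 \mapsto \ket 0$, $\ket 1 \mapsto \ket 1 + h(i) \ket 0$. Then $S_h \ket{E} = \sum_{A \subset E} h^A \ket{E \setminus A}$, and so $\nabla \psi(h) = \sum_E \widehat \psi(E) \otimes S_h \ket E$.

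Let $\mathsf a_i$ and $\mathsf z_i$ act on the $i$-th factor as $\ket 1 \bra 0$ and $\ket 0 \bra 0 - \ket 1 \bra 1$. Since $h(i)^2 = 1$, the operator $\mathsf a_i + h(i) \mathsf z_i$ exchanges the vectors $\ket 0$ and $\ket 1 + h(i)\ket 0$ of this factor. In other words,
$$
(\mathsf a_i + h(i) \mathsf z_i) S_h \ket E = S_h \ket{E \triangle \{i\}}.
$$
Set $\mathsf a_* = 0$ and $\mathsf z_* = 1$. From \eqref{eq:paths} and $S_h \ket \emptyset = \ket \emptyset$, we get $\nabla \psi(h) = W'_T(h) \cdots W'_1(h) \ket \emptyset$, where
$$
W'_t(h) = \sum_\zeta W_t[\zeta] \otimes \mathsf a_\zeta + \sum_\zeta h(\zeta) W_t[\zeta] \otimes \mathsf z_\zeta .
$$
As in the proof of Lemma \ref{le:mult}, the first sum is a constant contraction and the second is a step. Thus $W'_t/2$ is a step.
\end{proof}

\section{Cumulants on the lattice of subspaces}\label{sec:cumul}

\subsection{Multipliers of given rank}

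Let $V'$ be a finite vector space over $\dF$ and let $\theta : I \to V'$ be any map, extended by $\theta(*) = 0$. Fix $j \geq 1$, and set $U = \dF^j$ and $\gamma_j = |\GL(U)| \leq p^{j^2}$. Given signs $c : U \times I \to \{\pm 1\}$, we define
\begin{equation}\label{eq:defm}
m_{\theta,c}(A) = \sum_{\phi} \prod_{i \in A} c\big(\phi^{-1}(\theta(i)),i\big),
\end{equation}
where the sum is over the linear bijections $\phi : U \to \spn \theta(A)$. The sum is empty unless this span has dimension $j$. The point of the next proposition is that the cost depends neither on $I$ nor on $V'$.

\begin{proposition}\label{prop:key}
The function $m_{\theta,c}$ has $T$-cost $(2T)^{2j} \gamma_j^2\, p^{j^2}$.
\end{proposition}

Taking $c \equiv 1$ and dividing by $\gamma_j$, we obtain the following.

\begin{corollary}\label{cor:rank}
The function $A \mapsto \IND(\dim \spn \theta(A) = j)$ has $T$-cost $(2T)^{2j} p^{2j^2}$.
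\end{corollary}

\subsection{Sums over linear maps}

Let $b = (b_1,\ldots,b_T)$ be a sequence of vectors which span $U$. We introduce the spans of the past and of the future, and their intersection:
\begin{equation}\label{eq:LR}
L_t = \spn(b_s : s \leq t), \qquad R_t = \spn(b_s : s \geq t), \qquad U_t = L_t \cap R_t .
\end{equation}
Note that $b_t \in U_t$.

\begin{lemma}\label{le:trellis}
For $1 \leq t \leq T$, let $w_t : I_* \times \Hom(U_t,V') \to \dC$ satisfy $|w_t| \leq 1$. Assume that, when $b_t \neq 0$, we have $w_t(\zeta,\eta) = 0$ unless $\eta(b_t) = \theta(\zeta)$. Then the kernel
$$
K(z) = \sum_{\phi \in \Hom(U,V')} \prod_{t=1}^T w_t(z_t,\phi_{|U_t})
$$
has cost $1$. The same sum restricted to injective $\phi$ has cost $p^{j^2}$.
\end{lemma}

\begin{proof}
Set $E_t = L_t \cap R_{t+1}$ for $0 \leq t \leq T$, so that $E_0 = E_T = 0$. Since $b_t \in L_t \cap R_t$, the modular law gives
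\begin{equation}\label{eq:modular}
U_t = E_{t-1} + \dF b_t = E_t + \dF b_t .
\end{equation}
Let $H_t$ have an orthonormal basis indexed by $\Hom(E_t,V')$. In particular $H_0 = H_T = \dC$. We define
$$
M_t(\zeta) = \sum_{\eta \in \Hom(U_t,V')} w_t(\zeta,\eta) \, \ket{\eta_{|E_t}} \bra{\eta_{|E_{t-1}}} .
$$
If $w_t(\zeta,\eta) \neq 0$, then $\eta(b_t)$ is determined by $\zeta$. By \eqref{eq:modular}, $\eta$ is then determined by either of its two restrictions. So each row and each column of $M_t(\zeta)$ receives at most one non-zero term, and $M_t(\zeta)$ is a contraction.

The product $M_T(z_T) \cdots M_1(z_1)$ is the sum of $\prod_t w_t(z_t,\eta_t)$ over the families $(\eta_t)$ such that $\eta_{t-1}$ and $\eta_t$ agree on $E_{t-1}$ for all $t \geq 2$. These are exactly the families of restrictions of a linear map $\phi$ on $U$, and $\phi$ is unique. Indeed, $L_t = L_{t-1} + U_t$ and $L_{t-1} \cap U_t = E_{t-1} \subset U_{t-1}$, so a map on $L_{t-1}$ extending $\eta_1,\ldots,\eta_{t-1}$ has a unique extension to $L_t$ which agrees with $\eta_t$. This proves the first claim.

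For the second claim, recall that the Moebius function of the lattice of subspaces is $\mu(0,U') = (-1)^k p^{k(k-1)/2}$, where $k = \dim U'$, see \cite[Section 3.10]{Stanley}. We have
$$
\IND(\ker \phi = 0) = \sum_{U' \subset \ker \phi} \mu(0,U') \qquad \text{and} \qquad \sum_{U' \subset U} |\mu(0,U')| = \prod_{k=0}^{j-1} (1+p^k) \leq p^{j^2},
$$
the second identity being the Gaussian binomial theorem. For a fixed subspace $U'$, the maps $\phi$ which vanish on $U'$ are the linear maps on $U/U'$. Let $\bar b_t$ be the image of $b_t$ in $U/U'$, and let $\bar U_t$ be the spaces \eqref{eq:LR} of the sequence $\bar b$. The image of $U_t$ is contained in $\bar U_t$. Composing with the quotient map, we may thus view $w_t$ as a function on $I_* \times \Hom(\bar U_t,V')$, and it satisfies the assumption of the lemma for $\bar b$. By the first claim, the sum over these $\phi$ has cost $1$. We conclude with Lemma \ref{le:mult}(i).
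\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\emph{Step 1: Moebius inversion.} Let $\rho$ be uniform on $\{\pm 1\}^I$. For a subspace $U' \subset U$ and an injective linear map $\eta : U' \to V'$, we define $h_\eta \in \{\pm 1\}^I$ by
$$
h_\eta(i) = \begin{cases} c(a,i) & \text{if } \theta(i) = \eta(a) \text{ for some } a \in U', \\ \rho(i) & \text{otherwise.} \end{cases}
$$
Fix an injective $\phi \in \Hom(U,V')$. Let $d_0 : I_* \to \{\pm1\}$ be the function $h_\eta$ for the zero subspace. For $a \in U \setminus \{0\}$, let $d_a(*) = 0$ and
$$
d_a(i) = \IND\big(\theta(i) = \phi(a)\big) \big(c(a,i) - \rho(i)\big), \qquad i \in I.
$$
Then, for every subspace $U'$, we have the identity of functions on $I_*$
\begin{equation}\label{eq:resum}
h_{\phi_{|U'}} = \sum_{a \in U'} d_a .
\end{equation}
Fix $z \in I_*^T$ and set $A = \odd(z)$. Averaging over $\rho$, we find
$$
\dE_\rho \sum_{a \in (U')^T} \prod_{t=1}^T d_{a_t}(z_t) = \dE_\rho \big(h_{\phi_{|U'}}\big)^A = \IND\big(\theta(A) \subset \phi(U')\big) \prod_{i \in A} c\big(\phi^{-1}(\theta(i)),i\big).
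$$
Both sides are sums over the subspaces $U'' \subset U'$. On the left we split according to $U'' = \spn(a_1,\ldots,a_T)$, and on the right according to $\phi(U'') = \spn \theta(A)$. As the identity holds for all $U'$, Moebius inversion shows that the summands agree. We keep the summand $U'' = U$ and sum over $\phi$:
\begin{equation}\label{eq:cumulant}
m_{\theta,c}(\odd(z)) = \dE_\rho \sum_{\phi \text{ injective}} \ \sum_{a \in U^T \text{ spanning } U} \ \prod_{t=1}^T d_{a_t}(z_t).
\end{equation}

\emph{Step 2: resummation.} Let $a \in U^T$ span $U$. We say that $t$ is a {\em left record} if $a_t \notin \spn(a_s : s < t)$ and a {\em right record} if $a_t \notin \spn(a_s : s > t)$. The {\em skeleton} of $a$ is the sequence $b$ with $b_t = a_t$ if $t$ is a record of either kind, and $b_t = 0$ otherwise. There are $j$ records of each kind, and their values form a basis of $U$. Hence a skeleton has at most $2j$ non-zero entries, and there are at most $(T^j \gamma_j)^2$ skeletons.

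The spaces $L_t$, $R_t$, $U_t$ in \eqref{eq:LR} are the same for $a$ and for its skeleton. We claim that the sequences with a given skeleton $b$ are exactly those such that
\begin{equation}\label{eq:fiber}
a_t = b_t \ \text{ if } b_t \neq 0, \qquad a_t \in U_t \ \text{ if } b_t = 0 .
\end{equation}
The condition is necessary, since $a_t$ belongs to both $L_t$ and $R_t$. Conversely, \eqref{eq:fiber} implies that $a$ and $b$ have the same spaces $L_t$ and $R_t$. These spaces determine the records, so $a$ has skeleton $b$.

The set \eqref{eq:fiber} is a product set. By \eqref{eq:resum}, its contribution to the inner sum of \eqref{eq:cumulant} is
$$
\prod_{t : \, b_t \neq 0} d_{b_t}(z_t) \prod_{t : \, b_t = 0} h_{\phi_{|U_t}}(z_t).
$$

\emph{Step 3: summation over $\phi$.} Fix $\rho$ and $b$. For $b_t \neq 0$, set $w_t(*,\eta) = 0$ and
$$
w_t(i,\eta) = \tfrac12 \IND\big(\theta(i) = \eta(b_t)\big)\big(c(b_t,i) - \rho(i)\big).
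$$
For $b_t = 0$, set $w_t(\zeta,\eta) = h_\eta(\zeta)$ if $\eta$ is injective, and $w_t(\zeta,\eta) = 0$ otherwise. Lemma \ref{le:trellis} applies to these functions. It shows that the contribution of $(\rho,b)$ to \eqref{eq:cumulant} has cost $2^{2j} p^{j^2}$. We sum over the skeletons and average over $\rho$, using Lemma \ref{le:mult}(i). The total cost is $(T^j\gamma_j)^2 2^{2j} p^{j^2}$, as required. \qed

\begin{example}
If $p = 2$ and $j = 1$, then $a$ is a non-zero binary word and its skeleton keeps the first and the last $1$. The space $U_t$ is $U$ between these two times and $0$ outside. The factorization stores the vector $\theta(z_t)$ at the first time and erases it at the last. All the other queries are answered by signs, and so they do not add to the cost.
\end{example}

\section{Indistinguishability of isomorphic and independent functions}\label{sec:indep}

\subsection{Expansion by rank: proof of Theorem \ref{th:main}}

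We will need several variables at each point of $X$. Let $\cC$ be a finite set of colors and $Y = X \times \cC$. Linear maps act on the first coordinate. For $A \subset Y$, we denote by $\spn A$ the span of the first coordinates of its elements and by $\rk A$ the dimension of this span. We write a subset of $Y \sqcup Y$ as a pair $(A,B)$. For a scalar function $P$ on $\{\pm1\}^{Y \sqcup Y}$, we set
$$
\kappa_j(P) = \dE_\pi \sum_{A \subset Y : \, \rk A = j} \widehat P(A,\pi A),
$$
where $\pi$ is uniform on $\GL(V)$. With a single color, we identify $Y$ with $X$.

\begin{proposition}\label{prop:low}
For any scalar $P \in \cQ_T(Y \sqcup Y)$ and any $1 \leq j \leq n$,
$$
|\kappa_j(P)| \leq \big( 32\, T^4 p^{5j-n} \big)^j .
$$
\end{proposition}

\begin{proposition}\label{prop:high}
Let $r \geq 1$ be an integer such that $\tau := 2^{17} T^{12} p^{18r-n} \leq 1$. For any scalar $P \in \cQ_T(X \sqcup X)$,
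$$
\Big| \sum_{j > r} \kappa_j(P) \Big| \leq 3\, T\, p^n\, 8^{T/2}\, \tau^{r/2}.
$$
\end{proposition}

These two estimates are proved in the next subsections. We first deduce the main theorem from them.

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $q \geq 1$. Let $T = 2q$ and let $P \in \cQ_T(X \sqcup X)$ be the acceptance probability, as a function of the restrictions of $f$ and $g$ to $X$. Queries at the origin correspond to the symbol $*$. We have $\dP_0(\mathrm{accept}) = \widehat P(\emptyset,\emptyset)$. If $g = f \circ \pi^{-1}$, then
\begin{equation}\label{eq:merge}
f^A g^B = f^{A \triangle \pi^{-1}B} \qquad \text{and} \qquad \dE_f [f^A g^B] = \IND(B = \pi A).
\end{equation}
Since $0 \notin X$, only the empty set has rank $0$. Therefore
$$
\dP_1(\mathrm{accept}) - \dP_0(\mathrm{accept}) = \sum_{j=1}^n \kappa_j(P).
$$

We take $r = \lfloor n/40 \rfloor$. From $T \leq n^2 p$ we get $2^{17}T^{12} \leq p^{29 + 24 \log n} \leq p^{n/20}$ for $n$ large, uniformly in $p$. For $j \leq r$, it follows that $32 T^4 p^{5j-n} \leq p^{-4n/5}$. By Proposition \ref{prop:low},
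$$
\sum_{j=1}^r |\kappa_j(P)| \leq 2 p^{-4n/5}.
$$
Next, $\tau \leq p^{n/20 + 18n/40 - n} = p^{-n/2}$, so that $\tau^{r/2} \leq p^{-n^2/160 + n/4}$. Also $3T \leq p^{n/20}$ and $8^{T/2} = 8^q \leq p^{n^2/200}$. By Proposition \ref{prop:high},
$$
\Big| \sum_{j>r} \kappa_j(P) \Big| \leq p^{13n/10 - n^2/800}.
$$
The sum of these two bounds is at most $p^{-n/2}$ for $n$ large, again uniformly in $p$.
\end{proof}

\begin{remark}[Low degree]
As in \cite{Z12}, only the $2q$-wise independence of the values of each function matters, because $P$ has degree at most $2q$. For $p=2$, Theorem \ref{th:main} thus remains true if $f = (-1)^F$, where $F$ is a uniform polynomial of degree at most $d = \lceil 2 \log n \rceil$ with $F(0) = 0$. Indeed, the dual of the Reed--Muller code of degree $d$ has minimum distance $2^{d+1}$, so the values of $F$ at any $2^{d+1}-2$ non-zero points are independent and uniform.
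\end{remark}

\subsection{Proof of Proposition \ref{prop:low}}

We have $\kappa_j(P) = \sum_{A,B} k_j(A,B) \widehat P(A,B)$, where
$$
k_j(A,B) = \IND(\rk A = j)\, \dP(\pi A = B).
$$
By Lemma \ref{le:mult}(ii), it is enough to bound the $T$-cost of $k_j$.

If $\rk A = \rk B = j$, let $\nu(A,B)$ be the number of linear bijections from $\spn A$ to $\spn B$ which send $A$ onto $B$. Otherwise, let $\nu(A,B) = 0$. The restriction of $\pi$ to a subspace of dimension $j$ is uniform among the injective linear maps into $V$. Their number is $e_j = \prod_{i=0}^{j-1}(p^n - p^i) \geq (N/2)^j$. Hence $k_j = \nu/e_j$.

Let $U = \dF^j$ and let $c$ be uniform on $\{\pm 1\}^{U \times \cC}$. We set
$$
m_c(A,B) = \sum_{\phi : U \to \spn A} c^{\phi^{-1}A} \qquad \text{and} \qquad m'_c(A,B) = \sum_{\phi' : U \to \spn B} c^{\phi'^{-1}B},
$$
where both sums are over linear bijections. The function $m_c$ is of the form \eqref{eq:defm}. To see this, let $\theta$ be the first coordinate on the first copy of $Y$ and $0$ on the second copy, and give the sign $1$ to all variables of the second copy. The same holds for $m'_c$ with the two copies exchanged. Moreover,
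$$
\dE_c \big[ m_c(A,B)\, m'_c(A,B) \big] = \big|\{(\phi,\phi') : \phi^{-1}A = \phi'^{-1}B\}\big| = \gamma_j\, \nu(A,B).
$$
By Proposition \ref{prop:key} and Lemma \ref{le:mult}(i), $k_j$ has $T$-cost
$$
\frac{(2T)^{4j} \gamma_j^4\, p^{2j^2}}{\gamma_j e_j} \leq (2T)^{4j} p^{5j^2} (2/N)^j = \big(32\, T^4 p^{5j-n}\big)^j .
$$
This is the announced bound. \qed

\subsection{Proof of Proposition \ref{prop:high}}

Let $I = X \sqcup X$ and $P = W_T \cdots W_1$. For $C \subset X$, we set $u(C) = \IND(\rk C > r)$.

\emph{Step 1: crossing times.} For $z \in I_*^T$ and $\pi \in \GL(V)$, write
$$
(A_t,B_t) = \odd(z_1,\ldots,z_t) \qquad \text{and} \qquad C_t = A_t \cap \pi^{-1}B_t .
$$
We have $C_0 = \emptyset$, and $C_T = A_T$ whenever $B_T = \pi A_T$. From \eqref{eq:paths} and a telescopic sum,
\begin{equation}\label{eq:telescope}
\sum_{j>r} \kappa_j(P) = \sum_{t=1}^T \dE_\pi \sum_{z \in I_*^T} \IND(B_T = \pi A_T) \big(u(C_t) - u(C_{t-1})\big) W_T[z_T] \cdots W_1[z_1].
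\end{equation}
The terms with $z_t = *$ vanish. From now on we fix $t$ and the value $z_t = \zeta \in I$. There are fewer than $2NT$ such choices.

Let $\psi = W_{t-1} \cdots W_1$, with $\psi = 1$ if $t=1$. It belongs to $\cQ_T(I)$, has degree less than $T$ and does not depend on $\pi$. For fixed $\pi$, the increment $u(C_t) - u(C_{t-1})$ is a function $\delta_\pi(A_{t-1},B_{t-1})$. We set
$$
\xi_\pi(f) = \sum_{A,B} \delta_\pi(A,B)\, \widehat \psi(A,B)\, f^{A \triangle \pi^{-1}B}.
$$
With $h = (f,f \circ \pi^{-1})$, Equation \eqref{eq:merge} gives $\IND(B_T = \pi A_T) = \dE_f \prod_s h(z_s)$. We may then sum freely over $z_{t+1},\ldots,z_T$. The contribution of $(t,\zeta)$ to \eqref{eq:telescope} becomes
$$
\dE_\pi \dE_f \big[ W_T(h) \cdots W_{t+1}(h)\, h(\zeta) W_t[\zeta]\, \xi_\pi(f) \big].
$$
All the operators here are contractions. Since $2\sqrt 2 \leq 3$, the proposition will follow from the Cauchy--Schwarz inequality and the bound
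\begin{equation}\label{eq:goal}
\dE_\pi \dE_f \|\xi_\pi(f)\|^2 \leq 2 \cdot 8^T \tau^r .
\end{equation}

\emph{Step 2: removal of the common points.} Fix $\pi$. Let $x = \zeta$ if $\zeta$ is in the first copy of $X$, and $x = \pi^{-1}\zeta$ if it is in the second. We call a pair $(A_0,B_0)$ {\em reduced} if $A_0 \cap \pi^{-1}B_0 \subset \{x\}$. Every pair has a unique decomposition
$$
(A,B) = (A_0 \sqcup C,\ B_0 \sqcup \pi C), \qquad (A_0,B_0) \text{ reduced}, \quad x \notin C,
$$
namely the one with $C = (A \cap \pi^{-1}B) \setminus \{x\}$. Note that $A \triangle \pi^{-1}B = A_0 \triangle \pi^{-1}B_0$.

Take $(A,B) = (A_{t-1},B_{t-1})$. The query $\zeta$ only changes whether $x \in A$, or whether $\pi x \in B$. Each of $C_{t-1}$ and $C_t$ is thus equal to $C$ or to $C \cup \{x\}$, and the pair $(A_0,B_0)$ determines which. It follows that $\delta_\pi(A,B) = s(A_0,B_0)\, v(C)$, where $s(A_0,B_0) \in \{0,\pm1\}$ and
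$$
v(C) = u(C \cup \{x\}) - u(C) = \IND(\rk C = r,\ x \notin \spn C).
$$
The condition $x \notin C$ is implied by $v(C) \neq 0$. Hence
$$
\xi_\pi(f) = \sum_{(A_0,B_0) \text{ reduced}} s(A_0,B_0)\, \Xi(A_0,B_0)\, f^{A_0 \triangle \pi^{-1}B_0},
$$
where, for any pair $(A_0,B_0)$, reduced or not, we have set
$$
\Xi(A_0,B_0) = \sum_{C : \ C \cap A_0 = \emptyset, \ \pi C \cap B_0 = \emptyset} v(C)\, \widehat \psi(A_0 \cup C, B_0 \cup \pi C).
$$
This vector vanishes unless $|A_0| + |B_0| \leq T-1$. A given set of size at most $T-1$ is equal to $A_0 \triangle \pi^{-1}B_0$ for at most $2^T$ reduced pairs: we choose the side of each of its points, and whether $x$ is on both sides. We apply Parseval's identity and the Cauchy--Schwarz inequality, and then extend the sum to all pairs. By \eqref{eq:nabla},
\begin{equation}\label{eq:parseval}
\dE_f \|\xi_\pi(f)\|^2 \leq 2^T \sum_{A_0,B_0 \subset X} \|\Xi(A_0,B_0)\|^2 = 2^T \Big\| \sum_{C \subset X} v(C)\, \widehat{\nabla \psi}(C,\pi C) \Big\|^2 .
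\end{equation}

\emph{Step 3: doubling.} We define a function on the subsets of $I$ by
$$
v_\zeta(C,C') = \begin{cases} \IND(\rk C = r,\ \zeta \notin \spn C) & \text{if $\zeta$ is in the first copy of $X$}, \\ \IND(\rk C' = r,\ \zeta \notin \spn C') & \text{if $\zeta$ is in the second copy}. \end{cases}
$$
It does not depend on $\pi$, and $v(C) = v_\zeta(C,\pi C)$. A set has rank $r$ and does not contain $\zeta$ in its span if and only if it has rank $r$ both in $V$ and in $V/\dF\zeta$. So $v_\zeta$ is a product of two functions as in Corollary \ref{cor:rank}, with $\theta = 0$ on the unused copy of $X$. It has $T$-cost
$$
\Lambda = (2T)^{4r} p^{4r^2}.
$$
By Lemma \ref{le:nabla} and Lemma \ref{le:mult}(ii), the function $\chi = v_\zeta \cdot \nabla \psi$ belongs to $2^T \Lambda\, \cQ_T(I)$.

We now take two colors, $Y = X \times \{1,2\}$, and identify $I \sqcup I$ with $Y \sqcup Y$, the color indicating the copy of $I$. By \eqref{eq:double}, the scalar function $\Psi(h,h') = \langle \chi(h),\chi(h') \rangle$ belongs to $4^T \Lambda^2 \cQ_{2T}(Y \sqcup Y)$. If $A \subset Y$ has color classes $C^1, C^2 \subset X$, then
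$$
\widehat \Psi(A,\pi A) = \big\langle \widehat \chi(C^1,\pi C^1),\ \widehat \chi(C^2,\pi C^2) \big\rangle .
$$
This is zero unless $\rk C^1 = \rk C^2 = r$, in which case $r \leq \rk A \leq 2r$. Therefore
$$
\dE_\pi \Big\| \sum_C \widehat \chi(C,\pi C) \Big\|^2 = \sum_{j=r}^{2r} \kappa_j(\Psi).
$$
Set $\beta = 2^9 T^4 p^{10r-n}$. The assumption $\tau \leq 1$ gives $\beta \leq 1/2$ and $2r \leq n$. By Proposition \ref{prop:low} with $2T$ steps, the last sum is at most
$$
4^T \Lambda^2 \sum_{j=r}^{2r} \beta^j \leq 2 \cdot 4^T \Lambda^2 \beta^r = 2 \cdot 4^T \tau^r .
$$
Together with \eqref{eq:parseval}, this gives \eqref{eq:goal}. \qed

\subsection{Distance from isomorphism: proofs of Theorem \ref{th:groups} and Theorem \ref{th:clifford}}

Both proofs use the same tail bound. We work under $\dP_0$. Let $(\alpha_x)_{x \in V}$ be complex numbers which depend only on $f$ and satisfy $\sum_x |\alpha_x|^2 \leq N$. If $\delta > 0$ and $N \geq 4/\delta^2$, then
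\begin{equation}\label{eq:hoeffding}
\dP_0 \Big( \Big| \frac 1N \sum_{x \in V} \alpha_x g(x) \Big| \geq \delta \Big) \leq 4 e^{-\delta^2 N/16}.
\end{equation}
Indeed, the term $x=0$ contributes at most $N^{-1/2} \leq \delta/2$. We condition on $f$ and apply Hoeffding's inequality to the real and imaginary parts of the remaining sum. For fixed $\delta$, a union of $p^{4n^2}$ such events has probability $o(1)$ as $n \to \infty$, uniformly in $p$.

\begin{proof}[Proof of Theorem \ref{th:groups}]
In all four cases $|\Gamma| \leq p^{4n^2}$, and the upper bound follows from \eqref{eq:HLM}.

Let $D$ be the set on which $\Gamma$ acts. If $D = V$, let $\lambda : D \to V$ be the identity. If $D = V \times V$, let $\lambda$ be the first projection. For each $\pi \in \GL(V)$, there is $\sigma \in \Gamma$ with $\lambda \circ \sigma = \pi \circ \lambda$. In the second case we take $\sigma(x,y) = (\pi x, (\pi^\intercal)^{-1}y)$, which preserves the standard symplectic form and the quadratic form $x \cdot y$.

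We run an $\veps$-tester on the pair $(f \circ \lambda, g \circ \lambda)$. Each of its queries is a query to $(f,g)$. Under $\dP_1$ the pair is $\Gamma$-isomorphic, so $\dP_1(\mathrm{accept}) \geq 2/3$. For $\sigma \in \Gamma$, the average over $D$ of the product of $g \circ \lambda$ and $f \circ \lambda \circ \sigma$ is $N^{-1} \sum_x \alpha_x g(x)$, where $\alpha_x \in [-1,1]$ is the average of $f \circ \lambda \circ \sigma$ over $\lambda^{-1}(x)$. We use \eqref{eq:hoeffding} with $\delta = 1 - 2\veps$ and take a union over $\Gamma$. Under $\dP_0$, the pair is $\veps$-far from isomorphic with probability $1 - o(1)$. Thus $\dP_0(\mathrm{accept}) \leq 1/3 + o(1)$, and Theorem \ref{th:main} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clifford}]
Here $p = 2$. Up to a phase, the number of Clifford unitaries is $M \leq 2^{2n^2+3n}$. For $\pi \in \GL(V)$, the unitary $\mathsf C_\pi : \ket x \mapsto \ket{\pi x}$ is a product of CNOT gates, hence a Clifford unitary.

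For the lower bounds, we take as inputs the unitaries $\diag(f)$ and $\diag(g)$, or the states $u_f = N^{-1/2} \sum_x f(x) \ket x$ and $u_g$. The state $u_f$ is prepared by Hadamard gates followed by $\diag(f)$. Each use of these unitaries, of their inverses or of their controlled versions costs one query to $(f,g)$. Under $\dP_1$, we have $\mathsf C_\pi \diag(f) \mathsf C_\pi^* = \diag(g)$ and $\mathsf C_\pi u_f = u_g$. For a fixed Clifford unitary $\mathsf C$, the numbers
$$
N^{-1} \Tr\big(\diag(g)\, \mathsf C \diag(f)\, \mathsf C^*\big) \qquad \text{and} \qquad \langle u_g, \mathsf C u_f \rangle
$$
are sums as in \eqref{eq:hoeffding}, with $\alpha_x = \bra x \mathsf C \diag(f) \mathsf C^* \ket x$ and $\alpha_x = \sqrt N \bra x \mathsf C u_f$ respectively. We take $\delta = \sqrt{1-\veps^2}$ and a union over $\mathsf C$. Under $\dP_0$, the inputs are $\veps$-far from equivalent with probability $1-o(1)$, and we conclude as before.

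For the upper bounds, \cite[Theorem 6]{HLM} gives an $\veps$-tester for conjugacy under any set of $M$ unitaries with $O(\veps^{-2} \log M)$ queries. For states $u$ and $v$, we use \cite[Theorem 1]{HLM}. Given $M$ projections and one copy of a state, it provides a test which accepts with probability $\Omega(1)$ if some projection accepts the state with certainty, and with probability $o(1)$ if each accepts it with probability $o(1/M)$. We apply it to $(u \otimes v)^{\otimes k}$. The projection indexed by $\mathsf C$ accepts when all $k$ swap tests between $\mathsf Cu$ and $v$ succeed. This has probability $1$ if $d(\mathsf Cu,v) = 0$, and at most $(1-\veps^2/2)^k$ if $d(\mathsf Cu,v) \geq \veps$. The latter is below $M^{-2}$ for some $k = O(\veps^{-2} n^2)$. A bounded number of independent repetitions gives an $\veps$-tester.
\end{proof}

\end{document}
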